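# Joint degrees in preferential attachment graphs: a short proof by counting shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peköz, Röllin and Ross proved that the scaled weights of the first $r$ vertices of a sequential preferential attachment graph, with $\ell$ edges per vertex, converge at the optimal rate $n^{-\ell/(\ell+1)}$ uniformly over convex sets. Their proof rests on a generalized gamma approximation theorem obtained by Stein's method. We give a short, self-contained proof by counting arrangements of cards. It also gives a total variation bound and an explicit constant whose order in $r$ is optimal.

## 1. Introduction

### The theorem

Fix an integer $\ell\ge1$ and put $b=\ell+1$. The seed graph has vertices $1,\dots,s$ with positive integer weights $d_1,\dots,d_s$. Put $m_k=d_1+\dots+d_k$.

In round $n$, vertex $s+n$ arrives and sends out $\ell$ edges, one at a time. Each edge picks a vertex with probability proportional to its current weight, and raises that weight by one. The new vertex receives its initial weight $1$ before these edges are placed in **Model L**, and after them in **Model N**. Let $d_k(n)$ be the weight of vertex $k$ after $n$ rounds, or zero if it has not arrived.

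For $k\ge s$ put
$$
a_k=\begin{cases}m_s+b(k-s)&\text{in Model L},\\ m_s+b(k-s)+\ell&\text{in Model N}.\end{cases}
$$
Fix $r\ge s$. Let $B_1,\dots,B_{r-1},Z_r$ be independent, where $Z_r$ has density proportional to $z^{a_r-1}e^{-z^b}$ on $(0,\infty)$ and
$$
B_k\sim\mathrm{Beta}(m_k,d_{k+1})\quad(k<s),\qquad B_k\sim\mathrm{Beta}(a_k,1)\quad(k\ge s).
$$
Put $Z_k=B_k\cdots B_{r-1}Z_r$ and
$$
Y=(Z_1,Z_2-Z_1,\dots,Z_r-Z_{r-1}),\qquad X=(d_1(n),\dots,d_r(n)),\qquad N=bn^{\ell/b}.
$$
Ceilings of vectors are taken coordinatewise.

**Theorem 1.** *In either model, let $n\ge1$, $r\ge s$ and $\varepsilon=a_r^{1+\ell/b}\,n^{-\ell/b}$. Then*
$$
\Delta:=\sup_{K\subset\mathbb R^r\text{ convex}}\bigl|\mathbb P(X/N\in K)-\mathbb P(Y\in K)\bigr|\le10\,\varepsilon \tag{1}
$$
*and*
$$
\sup_{S\subset\mathbb Z^r}\bigl|\mathbb P(X\in S)-\mathbb P(\lceil NY\rceil\in S)\bigr|\le10\,\varepsilon. \tag{2}
$$

Since $a_r\le m_s+br$, inequality (1) gives $\Delta\le C(r,\ell,m_s)\,n^{-\ell/(\ell+1)}$. This is the main theorem of Peköz, Röllin and Ross [11, Theorem 1.1].

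### Previous work

The only proof of this rate for general $\ell$ and general seeds that I know of is the one in [11]. It conditions successively on cumulative weights, couples the resulting Pólya urns to beta variables, and controls the errors and the normalization by positive and negative moment estimates. This reduces the problem to a one-dimensional Kolmogorov bound for an urn with immigration, which is imported from [10, Theorem 1.2]. That bound requires a version of Stein's method for log-concave densities and a coupling of the urn with its generalized equilibrium transform. The constant $C$ is not made explicit.

Other approaches give the limit laws without this error bound. For $\ell=1$, see Móri [8] and Acan and Hitczenko [1]. For periodic urns, see Banderier, Marchal and Wallner [2] and Kuba [6]. Sénizergues [12] proves almost sure convergence of the whole degree sequence in $l_p$. For the Bollobás–Riordan model with one edge per vertex, Pittel [9] approximates the first $n^{1/3-\eta}$ degrees simultaneously with small relative error, for any $\eta>0$.

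### What is new

The main contribution is the proof, which uses only counting and elementary inequalities. The density of $Y$ is a polynomial times $e^{-(y_1+\dots+y_r)^b}$. Counting rows of cards bounds the mass function of $X$ by the same polynomial times a birthday probability, and that probability is at most a shifted copy of the same exponential. No lower bound is needed, because both laws have total mass one.

The one-dimensional estimate is not an input: the urn of [10], observed after $\ell n$ draws, is the case $r=s=1$ of Model L.

To my knowledge, the explicit constant and the total variation bound (2) are also new. Section 2 contains the whole proof. Section 3 shows that (1) has the correct order jointly in $r$ and $n$, and recovers the sequence-space theorem of [11].

The card encoding extends the chord diagrams of Bollobás and Riordan [3] from pairs to groups of $\ell+1$, and to arbitrary seeds. Counting pairings to find degree laws goes back to [4]. The birthday problem without replacement was studied by He and Ottolini [5] using Stein's method. We need only an elementary upper bound, which we prove.

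## 2. Proof of Theorem 1

Write $a=a_r$ and $\alpha=a/b$, and note that $r\le a$. We may assume $\varepsilon\le1/10$, as otherwise both claims are trivial. Then
$$
a/n\le(a/n)^{\ell/b}=\varepsilon/a\le1/10. \tag{3}
$$
For $y\in[0,\infty)^r$ write $z_k=y_1+\dots+y_k$ and $|y|=z_r$.

### Step 1. The limit density

The density of $Z_r$ is $bz^{a-1}e^{-z^b}/\Gamma(\alpha)$. Given $Z_{k+1},\dots,Z_r$, the density of $Z_k$ is
$$
\frac{a_kz_k^{a_k-1}}{z_{k+1}^{a_k}}\quad(k\ge s),\qquad
\frac{(m_{k+1}-1)!}{(m_k-1)!\,(d_{k+1}-1)!}\,\frac{z_k^{m_k-1}y_{k+1}^{d_{k+1}-1}}{z_{k+1}^{m_{k+1}-1}}\quad(k<s).
$$
The product telescopes, so $Y$ has density $f(y)=c\,\Phi(y)e^{-|y|^b}$ on $(0,\infty)^r$, where
$$
\Phi(y)=z_s^{a_s-m_s}\prod_{k=1}^s\frac{y_k^{d_k-1}}{(d_k-1)!}\prod_{k=s+1}^rz_k^\ell,
\qquad
c=\frac{b\,(m_s-1)!}{\Gamma(\alpha)}\prod_{k=s}^{r-1}a_k.
$$
The polynomial $\Phi$ has nonnegative coefficients and is homogeneous of degree $a-r$.

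### Step 2. A birthday bound

Shuffle uniformly a deck consisting of $\nu$ groups of $b$ distinct cards. Let $Q(m)$ be the probability that the first $m$ cards contain no complete group. We claim that
$$
Q(m)\le\exp\left(-\frac{(m-\ell)_+^b}{b^b\nu^\ell}\right)\qquad(0\le m\le b\nu). \tag{4}
$$

Let $\ell\le i<b\nu$. Condition on the card in position $i+1$, and call its group $G$. Consider two events:

- $A$: the other $\ell$ cards of $G$ lie in the first $i$ positions.
- $E$: after $G$ is deleted from the deck, the first $i-\ell$ cards contain no complete group.

They are independent, because the positions of $G$ are independent of the relative order of the other cards. Moreover,
$$
\mathbb P(A)=\frac{i(i-1)\cdots(i-\ell+1)}{(b\nu-1)\cdots(b\nu-\ell)}\ge\Bigl(\frac{i-\ell+1}{b\nu}\Bigr)^\ell .
$$
The first $i$ cards include at least $i-\ell$ cards outside $G$, so $\mathbb P(E)\ge Q(i)$. On $A\cap E$, the first completion of a group occurs at position $i+1$. Hence $Q(i)-Q(i+1)\ge\mathbb P(A)Q(i)$, and so $Q(i+1)\le e^{-\mathbb P(A)}Q(i)$.

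Iterating and using $\sum_{j=1}^{m-\ell}j^\ell\ge(m-\ell)^b/b$ proves (4) for $m>\ell$. For $m\le\ell$ it is trivial.

### Step 3. Counting rows of cards

Measure time by the total weight $t$, starting at $t=m_s$. In both models, the step from $t$ to $t+1$ creates vertex $k+1$ with weight one if $t=a_k$ for some $k\ge s$, and otherwise places an edge. Thus $X$ is the vector of the first $r$ weights at time $T=a_{r+\nu}=a+b\nu$, where
$$
\nu=n+s-r\ \text{ in Model L},\qquad \nu=n+s-r-1\ \text{ in Model N}.
$$
(In Model N we omit the final creation of vertex $s+n$, which does not affect $X$.) By (3),
$$
n/2\le n-a\le\nu\le n. \tag{5}
$$

**The encoding.** Divide the cards $1,\dots,T$ into groups, each with one marked card.

- For $k\le s$, group $k$ consists of the *seed cards* $m_{k-1}+1,\dots,m_k$, where $m_0=0$. Card $m_k$ is marked. In Model N, group $s$ also contains $m_s+1,\dots,a_s$.
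- For $k>s$, group $k$ consists of the $b$ cards $a_{k-1}+1,\dots,a_k$. Card $a_{k-1}+1$ is marked.

Start with the row $1,\dots,m_s$ and add the other cards in numerical order. Put a marked card at the right end. Insert an unmarked card immediately to the left of a uniformly chosen card of the row.

Cut the row into pieces after each marked card. A new marked card forms a piece of length one. A new unmarked card joins a piece with probability proportional to its length. So the lengths of the pieces evolve exactly as the weights do.

Call a row *admissible* if the seed cards appear in increasing order, the marked cards appear in increasing order, and each marked card is the rightmost of its group. An admissible row ends with its largest marked card. Hence the permitted insertions are exactly those that preserve admissibility. Deleting the newest card also preserves it. By induction, the final row is uniform among the admissible rows, and their number is the product of the numbers of choices:
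$$
H=\frac{m_s(m_s+1)\cdots(T-1)}{a_sa_{s+1}\cdots a_{r+\nu-1}}=\frac{\Gamma(b\nu+a)}{c\,b^{\nu-1}\,\Gamma(\nu+\alpha)}.
$$
Here we used $a_r\cdots a_{r+\nu-1}=b^\nu\,\Gamma(\nu+\alpha)/\Gamma(\alpha)$.

**The count.** Let $x$ be a possible value of $X$. The event $X=x$ says that the $k$th marked card is in position $x_1+\dots+x_k$ for each $k\le r$. We count the admissible rows with this property in two stages.

First place the unmarked cards of groups $1,\dots,r$. The unmarked seed cards of group $k\le s$ lie in piece $k$ in increasing order, which gives
$$
\binom{x_k-1}{d_k-1}\le\frac{(x_k-1)^{d_k-1}}{(d_k-1)!}
$$
choices. Any other unmarked card of group $k$ has at most $(x_1-1)+\dots+(x_k-1)$ possible positions. There are $a_s-m_s$ such cards for $k=s$, and $\ell$ for each $k>s$. So this stage has at most $\Phi(x-\mathbf 1)$ outcomes, where $\mathbf 1=(1,\dots,1)$.

We have now placed $a$ cards, all within the first $|x|$ positions. The remaining $\nu$ groups must fill the $b\nu$ vacancies, with no group completed in the first $|x|-a$ of them. There are $(b\nu)!\,Q(|x|-a)$ such fillings. Admissibility requires in addition that each group end with its marked card and that the groups end in the right order. By symmetry within and among the groups, this holds for exactly a fraction $1/(b^\nu\nu!)$ of these fillings.

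Dividing by $H$ gives
$$
\mathbb P(X=x)\le\gamma\,c\,\Phi(x-\mathbf 1)\,Q(|x|-a),\qquad
\gamma=\frac{\Gamma(\nu+\alpha)}{\Gamma(\nu)}\cdot\frac{\Gamma(b\nu)}{\Gamma(b\nu+a)}. \tag{6}
$$
Convexity of $\log\Gamma$ gives $(\log\Gamma)'(t)\le\log t$, so the first factor of $\gamma$ is at most $(\nu+\alpha)^\alpha$. The second is at most $(b\nu)^{-a}$. By (5) and (3),
$$
\gamma N^a\le\frac{(\nu+\alpha)^\alpha\,n^{a-\alpha}}{\nu^a}\le\Bigl(1+\frac a\nu\Bigr)^a\le e^{2a^2/n}\le e^{2\varepsilon}. \tag{7}
$$

### Step 4. Total variation

Let $q(y)=N^r\,\mathbb P(X=\lceil Ny\rceil)$. This is a probability density on $(0,\infty)^r$. Put $\delta=(a+\ell)/N$.

For $x=\lceil Ny\rceil$ we have $\Phi(x-\mathbf 1)\le N^{a-r}\Phi(y)$ and $|x|\ge N|y|$. Also $b^b\nu^\ell\le N^b$. So (4), (6) and (7) give
$$
q(y)\le g(y):=e^{2\varepsilon}\,c\,\Phi(y)\,e^{-(|y|-\delta)_+^b}.
$$
Clearly $f\le g$ as well. For every Borel set $U$ we therefore have $\int_U(q-f)\le\int g-1$. Applying this also to the complement of $U$ gives
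$$
\Bigl|\int_U(q-f)\Bigr|\le\int g-1. \tag{8}
$$

It remains to integrate $g$. Let $W$ be a positive random variable with $\mathbb P(W>z)=e^{-z^b}$, so that $\mathbb EW^a=\Gamma(1+\alpha)$. The ratio $g/f$ depends only on $|y|$, and $|Y|=Z_r$. Hence, using Minkowski's inequality at the end,
$$
e^{-2\varepsilon}\int g=\frac{b}{\Gamma(\alpha)}\int_0^\infty z^{a-1}e^{-(z-\delta)_+^b}\,dz
=\frac{\mathbb E(W+\delta)^a}{\mathbb EW^a}\le\Bigl(1+\frac{\delta}{\|W\|_a}\Bigr)^a .
$$
Since $\Gamma(1+\alpha)\ge(\alpha/e)^\alpha$ and $be\le e^b$, we have $\|W\|_a\ge a^{1/b}/e$. Since $a+\ell\le ab$, we have $\delta\le an^{-\ell/b}$. Thus $a\delta/\|W\|_a\le e\varepsilon$, and
$$
\int g\le e^{5\varepsilon}\le1+7\varepsilon,
$$
because $\varepsilon\le1/10$. Taking $U=\{y:\lceil Ny\rceil\in S\}$ in (8) proves (2), with $7\varepsilon$ in place of $10\varepsilon$.

### Step 5. Removing the rounding

Let $K$ be convex. By Step 4, it suffices to show that
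$$
\bigl|\mathbb P(\lceil NY\rceil/N\in K)-\mathbb P(Y\in K)\bigr|\le2\varepsilon. \tag{9}
$$
As in [11], we use the fact that $K$ meets each line in an interval. Round the coordinates of $Y$ up to multiples of $1/N$, one at a time. With the other coordinates fixed, rounding $y_j$ can change membership in $K$ only if an endpoint of the relevant interval lies in $[y_j,y_j+1/N]$. Such $y_j$ form a set of length at most $2/N$.

Let $e_j$ be the $j$th unit vector. Since $\Phi$ is nondecreasing,
$$
f(y)=c\,\Phi(y)\int_0^\infty b(|y|+t)^\ell e^{-(|y|+t)^b}dt\le\int_0^\infty b\,|y+te_j|^\ell f(y+te_j)\,dt .
$$
Thus $\sup_{y_j}f(y)\le\int_0^\infty b|y|^\ell f(y)\,dy_j$. Integrating over the other coordinates, we see that the $j$th rounding changes the probability of $K$ by at most
$$
\frac{2b}{N}\,\mathbb EZ_r^\ell\le\frac{2b}{N}\,(\mathbb EZ_r^b)^{\ell/b}=2(\alpha/n)^{\ell/b}\le\frac{2\varepsilon}{a}.
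$$
There are $r\le a$ coordinates, so (9) follows. This proves Theorem 1. ∎

## 3. Complements

### Sharpness in both $r$ and $n$

**Proposition 2.** *There is $c_0=c_0(\ell,m_s)>0$ such that $\Delta\ge c_0\min(1,\varepsilon)$ whenever $s<r\le s+n$. Hence, for fixed $\ell$ and a fixed seed, and $r=r(n)$ in this range, $\Delta\to0$ if and only if $r=o(n^{\ell/(2\ell+1)})$.*

*Proof.* The convex set $K=[1/N,\infty)^r$ always contains $X/N$. Put $u=1/(Na^{1/b})<1$. Suppose that $Z_r^b\le a$ and that $B_k>1-u$ for some $s\le k<r$. Then $Y_{k+1}\le(1-B_k)Z_r<1/N$, so $Y\notin K$.

Markov's inequality gives $\mathbb P(Z_r^b\le a)\ge1/2$. Also $\mathbb P(B_k\le1-u)=(1-u)^{a_k}\le e^{-ua_k}$. By independence,
$$
\Delta\ge\frac12\Bigl(1-\exp\Bigl(-u\sum_{k=s}^{r-1}a_k\Bigr)\Bigr).
$$
Finally, $\sum_{k=s}^{r-1}a_k\ge(r-s)^2/2\ge a^2/(2(a_s+b)^2)$ and $ua^2=\varepsilon/b$. This gives the lower bound. The last assertion follows from it and (1), since $a$ is of order $r$. ∎

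### The whole sequence and its order statistics

By Theorem 1, the laws of $Y$ for different $r$ are consistent, so they define an infinite sequence $\tilde Y$. Put $\tilde D(n)=(d_k(n)/N)_{k\ge1}$, and let $x^\downarrow$ denote the decreasing rearrangement of $x$.

The convergence below is proved in [11] for $p\ge4$ when $\ell=1$, and for $p\ge\ell+1$ when $\ell\ge2$. The wider range is not new (see [12]). We include it because it follows quickly from Theorem 1 and the standard rising-factorial computation, as in [8].

**Corollary 3.** *For every finite $p>b/\ell$, we have $\tilde Y\in l_p$ almost surely, and $\tilde D(n)\Rightarrow\tilde Y$ and $\tilde D(n)^\downarrow\Rightarrow\tilde Y^\downarrow$ in $l_p$.*

*Proof.* Fix an integer $j\ge p$. Let $w$ be the current weight of vertex $k$, where $s<k\le s+n$. The product $w(w+1)\cdots(w+j-1)$ equals $j!$ when the vertex is created. An edge placed at time $t$ multiplies it by $1+j/w$ with probability $w/t$, and so multiplies its mean by $1+j/t$. There are $\ell$ edge times between $a_i$ and $a_{i+1}$. Therefore
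$$
\mathbb E\,d_k(n)^j\le j!\exp\Bigl(j\ell\sum_{i=k-1}^{s+n-1}\frac1{a_i}\Bigr)\le j!\,e^{j\ell}\Bigl(\frac{a_{s+n-1}}{a_{k-1}}\Bigr)^{j\ell/b}.
$$
By Jensen's inequality, $\mathbb E(d_k(n)/N)^p\le Ck^{-p\ell/b}$ for all $k>s$, with $C$ independent of $k$ and $n$. By Fatou's lemma for weak convergence, the same bound holds for $\mathbb EY_k^p$. It is summable in $k$, so $\tilde Y\in l_p$ almost surely.

Let $F$ be bounded and $1$-Lipschitz on $l_p$. Setting the coordinates beyond $r$ to zero changes each of $\mathbb EF(\tilde D(n))$ and $\mathbb EF(\tilde Y)$ by at most $(C\sum_{k>r}k^{-p\ell/b})^{1/p}$. For fixed $r$, the truncated expectations converge by Theorem 1. Letting $n\to\infty$ and then $r\to\infty$ gives $\tilde D(n)\Rightarrow\tilde Y$.

The last claim follows from the continuous mapping theorem and the classical inequality $\|x^\downarrow-y^\downarrow\|_p\le\|x-y\|_p$ for nonnegative sequences ([7, Theorem 3.5], applied to step functions). ∎
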